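\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The entropy criterion for wepable inner functions]
{A Short Proof of the Entropy Criterion for Wepable Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borichev, Nicolau, and Thomas showed that a closed subset $E$ of the unit circle is a Beurling--Carleson set exactly when every singular inner function whose measure is supported on $E$ divides an inner function with the Weak Embedding Property.

We give a short proof of both implications, with no dyadic or Whitney decomposition. The zeros to be added are the centres of maximal disc packings of the superlevel sets of $(1-|z|^2)/\dist(z,E)^2$, and one elementary inequality controls all of them. For the converse, a single atomic construction covers sets of positive length and sets of infinite entropy.
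\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}

Let $\D$ be the unit disc and $\T$ the unit circle. We write $m$ for normalised length on $\T$, $|F|=m(F)$, and $dA$ for normalised area on $\D$. The pseudohyperbolic metric and its discs are
$$
\rho(z,w)=\Bigl|\frac{z-w}{1-\overline w z}\Bigr|,\qquad D(a,R)=\{w\in\D:\rho(w,a)<R\}.
$$
Up to a unimodular constant, an inner function is a product $BS_\mu$. Here $B$ is a Blaschke product with zeros $(a_n)_n$, $\sum_n(1-|a_n|^2)<\infty$, and $S_\mu$ is the singular inner function of a finite positive singular measure $\mu$ on $\T$. Only the moduli will matter:
$$
|B(z)|=\prod_n\rho(z,a_n),\qquad
\log\frac1{|S_\mu(z)|}=P[\mu](z):=\int_\T\frac{1-|z|^2}{|\xi-z|^2}\,d\mu(\xi).
$$
The \emph{singular set} of $S_\mu$, made of the points of $\T$ across which it has no analytic continuation, is the closed support of $\mu$. See \cite[Chapters I and II]{Ga} for these facts.

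\subsection{Weak Embedding Property.}

For an inner function $I$ with zero set $Z(I)$, put
$$
\eta_I(\eps):=\inf\{|I(z)|:\rho(z,Z(I))>\eps\},\qquad 0<\eps<1,
$$
where $\rho(z,\varnothing)=1$. One says that $I$ has the \emph{Weak Embedding Property (WEP)} when $\eta_I$ never vanishes. This notion is due to Gorkin, Mortini, and Nikolski \cite{GMN}, who proved that it characterises the quotient algebras $H^\infty/IH^\infty$ without corona.

\subsection{Wepable functions.}

The inner divisors of WEP inner functions are called \emph{wepable}. Borichev \cite{Bo} found the first inner functions which are not wepable. His obstruction involves the measure
$$
d\sigma(w):=\frac{dA(w)}{1-|w|^2}:
$$
a wepable function must have a sublevel set of finite $\sigma$-measure. He also asked whether such examples can be supported on a set of finite entropy. The \emph{entropy} of a closed set $E\subset\T$ is $\sum_J|J|\log|J|^{-1}$, where $J$ runs over the components of $\T\setminus E$.

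\subsection{The entropy criterion.}

Borichev, Nicolau, and Thomas answered this question with the following result \cite[Theorem 1]{BNT}. The purpose of this note is to prove it more simply.

\begin{theorem}
\label{main}
For a closed set $E\subset\T$, these two conditions are equivalent:

{\rm (a)} All singular inner functions with singular set contained in $E$ are wepable;

{\rm (b)} $|E|=0$ and the entropy of $E$ is finite.
\end{theorem}

The empty set is a trivial case, so from now on $E$ is closed and nonempty. We set $\delta(z):=\dist(z,E)$ and work with the upper envelope of the Poisson kernels with poles in $E$, and with its superlevel sets:
$$
u(z):=\max_{\xi\in E}\frac{1-|z|^2}{|\xi-z|^2}=\frac{1-|z|^2}{\delta(z)^2},
\qquad \Omega_t:=\{z\in\D:u(z)>t\}.
$$
Every positive measure $\mu$ supported on $E$ satisfies
\begin{equation}
\label{env}
P[\mu]\le\mu(\T)\,u.
\end{equation}

The entropy enters the proof only through the next statement, which takes the place of \cite[Lemma 1]{BNT}.

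\begin{lemma}
\label{area}
These three conditions are equivalent:

{\rm (a)} $|E|=0$ and the entropy of $E$ is finite;

{\rm (b)} $\sigma(\Omega_t)\to0$ as $t\to\infty$;

{\rm (c)} For every finite positive atomic measure $\mu$ on $E$ there is $t>0$ such that $\sigma(\{P[\mu]>t\})<\infty$.
\end{lemma}

The quantity $\sigma(\Omega_t)$ governs the size at the origin of a Blaschke product whose zeros are spread over $\Omega_t$. At another point $z\in\D$, the same role is played by the measure
$$
d\sigma_z(w):=\frac{1-|z|^2}{|1-\overline wz|^2}\,d\sigma(w).
$$
Our main observation is that passing from $\sigma=\sigma_0$ to $\sigma_z$ costs essentially a factor $u(z)$, just as in \eqref{env}.

\begin{lemma}
\label{key}
For all $t>0$ and $z\in\D$,
$$
\sigma_z(\Omega_t)\le4\Bigl(\sigma(\Omega_t)+\frac1t\Bigr)u(z).
$$
\end{lemma}

Borichev, Nicolau, Ouna\"ies, and Thomas have recently studied the \emph{Sharp Invertibility Property}, which they show to be equivalent to $\lim_{\eps\to1}\eta_I(\eps)=1$. They prove the analogue of Theorem~\ref{main} for it \cite[Theorems 1.2 and 1.8]{BNOT}. The Blaschke product constructed below gives both properties at once.

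\begin{corollary}
\label{sip}
If $E$ has zero length and finite entropy, then there is a Blaschke product $B$, depending only on $E$, such that for every finite positive measure $\mu$ on $E$, the function $I=BS_\mu$ has the WEP and $\lim_{\eps\to1}\eta_I(\eps)=1$.
\end{corollary}

\subsection{Relation to earlier proofs.}

The proof of (b)$\Rightarrow$(a) in \cite{BNT} starts from a Whitney decomposition of $\T\setminus E$. One Blaschke product is built outside the Carleson boxes of the Whitney arcs $J$. A second one is built in strips inside each box, down to the height $|J|^2$, and is then split into a near and a far factor, which are estimated separately. The argument in \cite[Section 5]{BNOT} uses the same decomposition.

We keep two ideas from this work. The first is to let the density of the zeros grow slowly to infinity, as is already done in \cite[Proposition 3]{Bo}. The second, from \cite{BNT}, is the quadratic scale $1-|z|\approx\delta(z)^2$. What we add is Lemma~\ref{key}, which replaces the decomposition and all the box-by-box estimates. It applies to any packing of $\Omega_t$ by discs, so the zeros need not be arranged or counted. It leads to a single inequality, \eqref{sum} below, which is valid in the whole disc and gives both the Blaschke condition and the lower bound for $|B|$.

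For (a)$\Rightarrow$(b) we use, as \cite{BNT} does, the obstruction of \cite[Proposition 4]{Bo}, and we include its short proof. Our measure combines the superposition of atomic measures on short arcs from \cite[Theorem 5]{Bo} with the sweeping of length onto $E$ from the proof of \cite[Lemma 1]{BNT}. We sweep onto finite subsets of $E$ instead. This makes the measure singular whatever $E$ is, and removes the separate treatment of $|E|>0$ by density points and Cantor type measures. Finally, the implication (a)$\Rightarrow$(b) of Lemma~\ref{area} is a familiar integration along radii; compare \cite[Sections 3 and 4]{IN}.

\subsection{Organization of the paper.}

Section~\ref{lemmas} contains the proofs of the two lemmas, and Section~\ref{proofmain} those of Theorem~\ref{main} and Corollary~\ref{sip}. No result from the papers discussed above is used.

We need two elementary computations. First, in the coordinates $w=r\zeta$, $\zeta\in\T$, $s=1-r^2\in(0,1]$, we have
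\begin{equation}
\label{polar}
d\sigma(w)=\frac{ds}{s}\,dm(\zeta).
\end{equation}
Second, for $z,a\in\D$ and $0<R<1$,
\begin{equation}
\label{disc}
R^2\bigl(1-\rho(z,a)^2\bigr)\le\sigma_z(D(a,R))\le\frac{1-\rho(z,a)^2}{1-R^2}.
\end{equation}
To check \eqref{disc}, write $d\sigma_z(w)=(1-\rho(z,w)^2)(1-|w|^2)^{-2}dA(w)$. Both $\rho$ and $(1-|w|^2)^{-2}dA(w)$ are M\"obius invariant, so we may take $a=0$. The mean of $|1-\overline wz|^{-2}$ over the circle $|w|^2=x$ is $(1-x|z|^2)^{-1}$, whence
$$
\sigma_z(D(0,R))=(1-|z|^2)\int_0^{R^2}\frac{dx}{(1-x|z|^2)(1-x)}.
$$
The integrand lies between $1$ and $(1-x)^{-2}$, and \eqref{disc} follows.

\section{Proofs of Lemmas~\ref{area} and \ref{key}}
\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{area}]
On a component $J$ of $\T\setminus E$, the function $\delta$ is comparable to the arc distance to the nearer endpoint, so $\int_J\log(1/\delta)\,dm=|J|\log|J|^{-1}+O(|J|)$. On $E$ we have $\log(1/\delta)=+\infty$. Hence (a) takes the classical form
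\begin{equation}
\label{logint}
\int_\T\log\frac1\delta\,dm<\infty.
\end{equation}

(a)$\Rightarrow$(b) If $w=r\zeta\in\Omega_t$, then $\delta(\zeta)\le\delta(w)+1-r\le2\delta(w)$, and so $1-r^2>t\delta(\zeta)^2/4$. By \eqref{polar}, \eqref{logint} and dominated convergence,
$$
\sigma(\Omega_t)\le\int_\T\log^+\frac4{t\delta^2}\,dm\to0,\qquad t\to\infty.
$$

(b)$\Rightarrow$(c) This is immediate from \eqref{env}.

(c)$\Rightarrow$(a) Suppose that \eqref{logint} fails. For each $k\ge1$, the integral then diverges on some arc $F_k$ with $|F_k|=2^{-k}$. When finite sets $X$ increase to a dense subset of $E$, the functions $\dist(\cdot,X)$ decrease to $\delta$. By monotone convergence, there is a finite set $X_k\subset E$ such that
$$
\int_{F_k}\log^+\frac{2^{-k}}{\dist(\zeta,X_k)}\,dm(\zeta)\ge k.
$$
By \eqref{polar}, this says that $\sigma(G_k)\ge k$, where
$$
G_k:=\{r\zeta:\zeta\in F_k,\ \dist(\zeta,X_k)<1-r^2<2^{-k}\}.
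$$
Let $p_k(\xi)$ be a point of $X_k$ nearest to $\xi\in\T$ (it is unique for all but finitely many $\xi$), and let $\mu_k$ be the image of $m|_{F_k}$ under $p_k$. Then $\mu:=\sum_{k\ge1}k\mu_k$ is an atomic measure on $E$ of mass $\sum_k k2^{-k}<\infty$.

Given $w=r\zeta\in G_k$, put $s=1-r^2$ and take an arc $L$ with $\zeta\in L\subset F_k$ and $|L|=s$. The point $\zeta$ is within distance $s$ of both $X_k$ and $w$. For $\xi\in L$ we have $|\xi-\zeta|\le2\pi s$, and therefore
$$
|p_k(\xi)-w|\le\dist(\xi,X_k)+|\xi-w|\le2(2\pi+1)s<15s.
$$
Consequently,
$$
P[\mu](w)\ge k\int_L\frac{s}{|p_k(\xi)-w|^2}\,dm(\xi)\ge\frac k{225},\qquad w\in G_k.
$$
For any $t>0$, the set $\{P[\mu]>t\}$ thus contains $G_k$ for all large $k$, so its $\sigma$-measure is infinite and (c) fails.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Since $\delta(z)\le|z-w|+\delta(w)$, each $w\in\Omega_t$ satisfies $|z-w|\ge\delta(z)/2$ or $\delta(w)\ge\delta(z)/2$.

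At points of the first kind, $|1-\overline wz|\ge|z-w|\ge\delta(z)/2$, so the density of $\sigma_z$ with respect to $\sigma$ is at most $4u(z)$. These points contribute at most $4u(z)\sigma(\Omega_t)$.

Points of the second kind satisfy $1-|w|^2>t\delta(w)^2\ge t\delta(z)^2/4$. If there are any, they lie in the disc $D(0,R)$ with $1-R^2=t\delta(z)^2/4$. By \eqref{disc}, they contribute at most $(1-|z|^2)/(1-R^2)=4u(z)/t$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{sip}}
\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b) Let $\mu$ be a finite positive atomic measure on $E$. By (a), $S_\mu$ divides an inner function $I$ with the WEP. Hence there is $t>0$ such that $|S_\mu|\ge|I|\ge e^{-t}$ outside the discs $D(a,1/2)$, $a\in Z(I)$. These discs cover $\{P[\mu]>t\}$, and \eqref{disc} with $z=0$ gives
$$
\sigma(\{P[\mu]>t\})\le\frac43\sum_{a\in Z(I)}(1-|a|^2)<\infty.
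$$
Lemma~\ref{area} now yields (b).

(b)$\Rightarrow$(a) By Lemmas~\ref{area} and \ref{key}, for each integer $k\ge2$ there is $t_k>0$ such that
$$
\sigma_z(\Omega_{t_k})\le k^{-4}u(z),\qquad z\in\D.
$$
Choose a family of pairwise disjoint discs $D(a,1/k)$, $a\in\Lambda_k$, contained in $\Omega_{t_k}$, which is maximal under inclusion. It is necessarily countable. Let $\Lambda$ be the union of the sets $\Lambda_k$, $k\ge2$, counted with multiplicity. By \eqref{disc} and disjointness,
\begin{equation}
\label{sum}
\sum_{a\in\Lambda}\bigl(1-\rho(z,a)^2\bigr)\le\sum_{k\ge2}k^2\sigma_z(\Omega_{t_k})\le u(z),\qquad z\in\D.
\end{equation}
For $z=0$ this is the Blaschke condition. Let $B$ be the Blaschke product with zeros $\Lambda$, and let $\mu$ be any finite positive measure on $E$. We show that $BS_\mu$ has the WEP.

Fix $0<\eps<1$, put $k=\lceil2/\eps\rceil$, and let $\rho(z,\Lambda)>\eps$. By the triangle inequality, $D(z,1/k)$ meets none of the discs $D(a,1/k)$, $a\in\Lambda_k$. By maximality it is not contained in $\Omega_{t_k}$, so it contains a point $w$ with $u(w)\le t_k$. As $\rho(z,w)<1/2$, Harnack's inequality for each Poisson kernel gives
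\begin{equation}
\label{ubound}
u(z)\le3u(w)\le3t_k.
\end{equation}
On the other hand, $\log(1/x)\le(1-x^2)/(2\eps^2)$ for $\eps\le x\le1$. So \eqref{env} and \eqref{sum} give
\begin{equation}
\label{final}
\log\frac1{|B(z)S_\mu(z)|}=P[\mu](z)+\sum_{a\in\Lambda}\log\frac1{\rho(z,a)}
\le\Bigl(\mu(\T)+\frac1{2\eps^2}\Bigr)u(z).
\end{equation}
By \eqref{ubound}, the right-hand side is bounded independently of $z$. Thus $\eta_{BS_\mu}(\eps)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sip}]
The product $B$ just constructed does not depend on $\mu$. In view of \eqref{final}, it remains to see that $u(z)\to0$ as $\rho(z,\Lambda)\to1$. Fix $0<R<1$. Given $z$, let $\xi$ be a point of $E$ nearest to $z$, and let $w$ be the point of the hyperbolic geodesic from $z$ to $\xi$ with $\rho(z,w)=R$. From $z$ to $w$, the Poisson kernel with pole $\xi$ grows by the factor $(1+R)/(1-R)$. If $\rho(z,\Lambda)>(2R+1)/(2+R)$, the triangle inequality for the hyperbolic metric gives $\rho(w,\Lambda)>1/2$. Applying \eqref{ubound} at $w$ with $\eps=1/2$, we get
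$$
u(z)\le\frac{1-R}{1+R}\,u(w)\le3t_4\,\frac{1-R}{1+R},
$$
which tends to $0$ as $R\to1$.
\end{proof}

\end{document}
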